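\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\title[Marginals of unconditional convex bodies]{Optimal Gaussian approximation for every marginal of an unconditional convex body}
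\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an isotropic, $1$-unconditional, log-concave random vector in $\R^n$, and let $P$ be the orthogonal projection onto an arbitrary subspace. We show that the relative entropy of $PX$ with respect to the standard Gaussian measure of that subspace is at most $C\sum_{\ell,m}P_{\ell m}^4$. Up to constants, the cube attains this bound, and the resulting total variation and Wasserstein bounds, on every subspace. We exhibit explicit subspaces of any dimension $k\ll n^{3/4}$ on which all such $X$ are nearly Gaussian; this range cannot be enlarged.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}

Let $X$ be a point chosen uniformly from a convex body $K\subset\R^n$, normalized to have mean $0$ and identity covariance. Given a $k$-dimensional subspace $E$, we ask how far the orthogonal projection $P_EX$ is from being Gaussian.

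Klartag's central limit theorem \cite{K1,K2} says that the distance is small for most $E$, if $k$ is at most a small power of $n$. For random lines the optimal rate is now known \cite{Hu,K4}. Such results do not tell whether a given subspace is good. That question can be approached when $K$ is symmetric in the coordinate hyperplanes, as was done for $k=1$ by E.\ Meckes and M.\ Meckes \cite{MM}. For these bodies Klartag \cite{K3} found the optimal bound $C\|\theta\|_4^4$ on the Kolmogorov distance in the direction $\theta$; see also \cite[Section 16]{BCG2}. For $k\ge2$ the closest earlier work is that of M.\ Meckes \cite{Meckes}. For the most favorable subspaces his theorem bounds the Wasserstein distance by $Ck/n^{1/4}$ and the total variation distance by $Ck^{7/6}/n^{1/6}$, so that the latter is small when $k\ll n^{1/7}$.

In this paper we determine the worst-case distance over this class of bodies, up to universal constants, for each subspace of each dimension. It is governed by the $\ell_4$ norm of the entries of the matrix $P_E$. For the best subspaces, which we construct, this norm is of order $k/n+k^2/n^{3/2}$. The upper bound holds for all log-concave measures with the same symmetries, and in the stronger sense of relative entropy.

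As in \cite{K1,K3} we condition on the absolute values of the coordinates, which turns $P_EX$ into a sum of vectors with random signs. We show that, after a very slight smoothing, this sum is close in entropy to a Gaussian vector with random covariance. We then show that the resulting Gaussian mixture is much closer to the standard Gaussian than its typical component is. We make use of the dimension-free Poincar\'e inequality recently proved for these measures by Mikulincer and Zadik \cite{MZ}.

\medskip

Section \ref{S:results} contains the statements and compares them with earlier bounds. The tools are developed in Section \ref{S:tools}, and Section \ref{S:proofs} assembles the proofs and ends with some remarks.

\subsection*{Notation and terminology}

A random vector in $\R^n$ is \emph{isotropic} if it has mean $0$ and covariance $\Id$, \emph{log-concave} if it has a density whose logarithm is concave, and \emph{$1$-unconditional} if changing the signs of coordinates preserves its law. Marginals of log-concave vectors are log-concave, by Pr\'ekopa's theorem. We write $Z$ for a standard Gaussian vector in $\R^k$, $\gamma_S$ for the centered Gaussian law with covariance $S$, and $\gamma_t=\gamma_{t\,\Id}$.

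Differential entropy, mutual information and relative entropy are denoted by $h(Y)$, $I(Y;Y')$ and $D(Y\|Y')$. Here, and in metrics, a random vector may stand for its law, and $Y|\omega$ stands for the conditional law of $Y$ given $\omega$. As in \cite{Meckes}, $d_{TV}\in[0,2]$ is the $L_1$ distance between densities. The Wasserstein distances $d_1(Y,Y')\le\cW_2(Y,Y')$ are the infima over couplings of $\E|Y-Y'|$ and $(\E|Y-Y'|^2)^{1/2}$.

For a vector, $\|\cdot\|_p$ is the $\ell_p$ norm, and for a matrix it is the Schatten norm. The Euclidean norm of a vector or tensor is $|\cdot|$. The letters $c,C$ denote positive universal constants which may change from line to line, and $C_r$ denotes a constant depending only on $r$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statements of the main results}\label{S:results}

Let $\theta_1,\dots,\theta_k$ be an orthonormal basis of $E\subseteq\R^n$, where $1\le k\le n$, and let $(P_{\ell m})$ be the matrix of $P_E$ in the standard basis. Put
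\begin{equation}\label{E:W}
W=\big(\inprod{X}{\theta_1},\dots,\inprod{X}{\theta_k}\big),\qquad
\delta(E)=\bigg(\sum_{\ell,m=1}^nP_{\ell m}^4\bigg)^{1/2}.
\end{equation}

\begin{thm}\label{T:main}
If $X\in\R^n$ is isotropic, $1$-unconditional and log-concave, then for every subspace $E$,
\[
D(W\|Z)\le C\delta(E)^2.
\]
Consequently $d_{TV}(W,Z)\le C\delta(E)$ and $d_1(W,Z)\le\cW_2(W,Z)\le C\delta(E)$.
\end{thm}

Under the same hypotheses, \cite[Theorem 2.1]{Meckes} gives
\[
d_1(W,Z)\le14\sqrt{k\beta},\qquad d_{TV}(W,Z)\le Ck^{5/6}\beta^{1/3},\qquad
\text{where }\beta=\sum_{i=1}^k\|\theta_i\|_4^2\le k.
\]
To compare, let $p_\ell=P_{\ell\ell}$. From $P_{\ell m}^2\le p_\ell p_m\le(p_\ell^2+p_m^2)/2$ and $\sum_mP_{\ell m}^2=p_\ell$ we get
\begin{equation}\label{E:diag}
\delta(E)\le\sum_\ell p_\ell^2,\qquad \delta(E)^2\le\sum_\ell p_\ell^3.
\end{equation}
Since $\sum p_\ell^2\le\beta^2$ by the triangle inequality, both bounds of \cite{Meckes} may be replaced by $C\min\{\beta,\beta^2\}$, with no factor depending on $k$. If all coordinates of all the $\theta_i$ are $\pm n^{-1/2}$, then \eqref{E:diag} gives the still better bound $Ck^{3/2}/n$.

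For $k=1$ we have $\delta(E)=\|\theta_1\|_4^4$, so Theorem \ref{T:main} is an entropic form of Klartag's theorem \cite{K3}. For i.i.d.\ coordinates with a spectral gap, not necessarily symmetric, the bound $D(W\|Z)=O(\|\theta_1\|_4^4)$ is proved in \cite{ABBN}, and the order $n^{-2}$ for symmetric summands with equal weights follows from \cite{BCG1}. Multivariate entropy and Wasserstein bounds for sums of independent log-concave vectors can be found in \cite{CFP,EMZ,FK}.

\medskip

The next result shows that there is no subspace for which Theorem \ref{T:main} can be improved.

\begin{thm}\label{T:cube}
If $X$ is uniform in $[-\sqrt3,\sqrt3]^n$, then for every subspace $E$,
\[
D(W\|Z)\ge c\,\delta(E)^2,\qquad d_1(W,Z)\ge c\,\delta(E),\qquad
d_{TV}(W,Z)\ge c\min\{\delta(E),1\}.
\]
Moreover $d_{TV}(W,Z)\ge2-C/\delta(E)^2$.
\end{thm}

It remains to find the best subspaces. For $n\ge4$ let $q$ be the largest power of $2$ with $q^2\le n$, and index the first $q^2$ coordinates of $\R^n$ by $\F_q^2$. Identify $\F_q^2$ additively with a space of binary vectors. Each $a\in\F_q^2$ then defines a unit Walsh vector $(q^{-1}(-1)^{a\cdot x})_{x\in\F_q^2}$, which we pad with zeros. The $q$ curves
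\[
\{(t,t^3+b):t\in\F_q\},\qquad b\in\F_q,
\]
partition $\F_q^2$. List their points one curve after another, and let $E_k$ be the span of the Walsh vectors of the first $k$ points.

\begin{thm}\label{T:explicit}
Every $k$-dimensional subspace $E\subseteq\R^n$ satisfies $\delta(E)\ge\max\{k/n,\,k^2/n^{3/2}\}$. For $1\le k\le n/4$,
\[
\delta(E_k)\le C\Big(\frac kn+\frac{k^2}{n^{3/2}}\Big).
\]
\end{thm}

Thus if $k\ll n^{3/4}$, all isotropic $1$-unconditional bodies have nearly Gaussian marginals on the one subspace $E_k$. If $k\gg n^{3/4}$, every $k$-dimensional marginal of the cube is nearly singular to the standard Gaussian measure. The choice of Walsh vectors matters. If $n$ is a power of $2$ and their indices form a group, as the first $k=2^j$ do in the usual order, then $\delta(E)=k^{3/2}/n$ and the threshold is only $n^{2/3}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smoothing, Gaussian mixtures and random signs}\label{S:tools}

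By a \emph{frame} we mean nonzero vectors $u_1,\dots,u_n\in\R^k$ with $\sum u_\ell u_\ell^T=\Id$. Given a frame, we write
\[
P_{\ell m}=\inprod{u_\ell}{u_m},\qquad p_\ell=|u_\ell|^2\le1,\qquad
\delta^2=\sum_{\ell,m}P_{\ell m}^4\ge\sum_\ell p_\ell^4.
\]
For $x$ in $\R^k$ or $\CC^k$, the symbol $x_\ell$ always means the frame coefficient $u_\ell^Tx$. Thus $\sum|x_\ell|^2=|x|^2$ and $\sum p_\ell=k$. If $t\in\R^n$, $x=\sum t_\ell u_\ell$ and $y\in\R^k$, then
\begin{equation}\label{E:pyth}
\sum_\ell(t_\ell-y_\ell)^2=|x-y|^2+\sum_\ell(t_\ell-x_\ell)^2;
\end{equation}
in particular $|x|\le|t|$. For convex $\psi$, Jensen's inequality in an eigenbasis gives
\begin{equation}\label{E:jensen}
\tr\psi\Big(\sum_\ell t_\ell u_\ell u_\ell^T\Big)\le\sum_\ell p_\ell\,\psi(t_\ell).
\end{equation}

We use the following known facts, in which all random vectors have finite second moments.
\begin{itemize}
\item[(a)] Talagrand's inequality \cite{Tal}: $\cW_2(Y,\gamma_S)^2\le2\|S\|_\infty D(Y\|\gamma_S)$.
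\item[(b)] If $U$ is centered, has a density, and satisfies $\E\inprod{U}{\nabla\psi(U)}=\E\tr(\tau(U)\nabla^2\psi(U))$ for all test functions $\psi$, then $\cW_2(U,\gamma_t)^2\le t^{-1}\E\|\tau(U)-t\,\Id\|_2^2$. This is \cite[Proposition 3.1]{LNP}, rescaled.
\item[(c)] The entropic Brascamp--Lieb inequality \cite{CC}: for any frame and any $Y\in\R^k$ of finite entropy, $h(Y)\le\sum p_\ell\,h(Y_\ell/\sqrt{p_\ell})$.
\item[(d)] If $O=\eta+G$ with $G\sim\gamma_{1/2}$ independent of $\eta$, then $\E|\eta-\E[\eta|O]|^2\le I(\eta;O)$. Indeed, by \cite{GSV}, $I(\eta;O)$ is the average over $0<s<2$ of the minimum mean square error at signal-to-noise ratio $s$, and this error decreases in $s$.
\item[(e)] Under a log-concave law, the $L_p$ norms, $1\le p<\infty$, of a polynomial are equivalent, with constants depending only on $p$ and the degree \cite[Theorem 7]{CW}.
\end{itemize}
We also need \cite[Theorem 1.1]{MZ}. It is a special case of the Kannan--Lov\'asz--Simonovits conjecture, since proved in general; see \cite{BKL} and the work of Song and Zhang cited there.

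\begin{prop}[Mikulincer and Zadik]\label{P:poincare}
There is a universal constant $C_P$ such that $\Var\psi(X)\le C_P\E|\nabla\psi(X)|^2$ whenever $X$ is isotropic, $1$-unconditional and log-concave and $\psi$ is locally Lipschitz.
\end{prop}

In the rest of this section $X\in\R^n$ is such a random vector. Our first estimate bounds the cost of smoothing.

\begin{prop}\label{P:smooth}
Let $(u_\ell)$ be a frame, and let $N_\ell$ be centered Gaussian variables with standard deviations $s_\ell>0$, independent of each other and of $X$. If $W=\sum X_\ell u_\ell$ and $Y=\sum(X_\ell+N_\ell)u_\ell$, then $h(Y)-h(W)\le3\sum s_\ell$.
\end{prop}

\begin{proof}
By data processing, the chain rule and the independence of the $N_\ell$,
\[
h(Y)-h(W)=I(N;Y)\le I(N;X+N)\le\sum_\ell I(N_\ell;X+N_\ell e_\ell),
\]
where $(e_\ell)$ is the standard basis. Given the other coordinates, $X_\ell$ has an even unimodal density. Hence $X_\ell=R\Upsilon$, where $\Upsilon$ is uniform in $[-1,1]$ and is independent of $R>0$ and the other coordinates jointly. The density of $X_\ell$ at $0$ is $\E(2R)^{-1}$, and is at most $1$ by \cite[Lemma 5.5]{LV}. Conditioning on $R$ and the other coordinates, we bound the $\ell$th term by $\E\,\iota(s_\ell/R)$, where $\iota(t)=h(\Upsilon+tg)-\log2$ and $g$ is standard Gaussian.

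Entropy is at most cross entropy with respect to any density. Using the density $e^{-(|y|-1)_+/t}/(2+2t)$ and the bound $\E(|\Upsilon+y|-1)_+\le y^2/4$, we get $\iota(t)\le\log(1+t)+t/4\le5t/4$. So the $\ell$th term is at most $5s_\ell/2$.
\end{proof}

We turn to Gaussian mixtures. Call $X$ \emph{regular} if its density is $e^{-V}$ with $V$ smooth and $\varepsilon\,\Id\preceq\nabla^2V\preceq\varepsilon^{-1}\Id$ for some $\varepsilon>0$. We regard the symmetric $k\times k$ matrices as a Euclidean space with norm $\|\cdot\|_2$. If $S$ maps $\R^n$ to this space, $S'(x)$ denotes its Jacobian matrix in orthonormal coordinates.

\begin{prop}\label{P:mixture}
Let $X$ be regular and independent of $Z$, and let $S$ be locally Lipschitz with $\frac14\Id\preceq S(x)\preceq2\,\Id$. Then
\[
\cW_2\big(S(X)^{1/2}Z,\gamma_{3/4}\big)^2\le C\big\|\E S(X)-\tfrac34\Id\big\|_2^2+C\,\E\|S'(X)\|_4^4.
\]
\end{prop}

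\begin{proof}
We may assume that the right side is finite. Let $L=\Delta-\inprod{\nabla V}{\nabla}$, and let $\cA=-L+\nabla^2V$ act on vector fields. It is self-adjoint in $L_2(e^{-V})$, and the Helffer--Sj\"ostrand formula \cite{HS,CCL} states that
\begin{equation}\label{E:HS}
\Cov(\psi_1(X),\psi_2(X))=\E\inprod{\cA^{-1}\nabla\psi_1}{\nabla\psi_2}
\end{equation}
for $\psi_1,\psi_2\in H^1(e^{-V})$.

We first bound $\cA^{-1}$. For a smooth compactly supported field $v$, put $\psi=\inprod{\nabla V}{v}-\operatorname{div}v$. Integration by parts gives $\E v=\E[\psi X]$ and
\[
\E\psi^2=\E\tr\big((v')^2\big)+\E\inprod{\nabla^2V\,v}{v}\le\E\inprod{\cA v}{v}.
\]
By isotropy $|\E v|^2\le\E\psi^2$, and by Proposition \ref{P:poincare}, $\E|v-\E v|^2\le C_P\E\inprod{\cA v}{v}$. Hence $\cA\succeq\lambda:=(1+C_P)^{-1}$.

Now let $e^{-t\cA}$ act on matrix fields row by row, and give these the norms $(\E\|\cdot\|_p^p)^{1/p}$. For $p=2$ the operator has norm at most $e^{-\lambda t}$. For $p=\infty$ it is a contraction by Trotter's formula, since both $e^{tL}$ and right multiplication by $e^{-t\nabla^2V}$ are contractions. By complex interpolation (see \cite{PX}) its norm for $p=4$ is at most $e^{-\lambda t/2}$. Integrating in $t$, we find that the field $\Xi$ with rows $\Xi_\alpha=\cA^{-1}\nabla S_\alpha$, where $S_\alpha$ are the coordinates of $S$, satisfies
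\begin{equation}\label{E:Xi}
\E\|\Xi\|_4^4\le(2/\lambda)^4\,\E\|S'\|_4^4.
\end{equation}

Let $U=S(X)^{1/2}Z$. Fact (b) applies with $\tau(U)=\E[S(X)|U]$, so it suffices to bound $\E\|m(U)\|_2^2$, where $m=\tau-\E S(X)$. Let $\bar m(x)=\int m\,d\gamma_{S(x)}$. The Fisher information of the family $\gamma_S$ in a direction $\dot S$ is $\frac12\|S^{-1/2}\dot SS^{-1/2}\|_2^2\le8\|\dot S\|_2^2$. So by the Cauchy--Schwarz inequality, for almost every $x$ and all $v\in\R^n$,
\[
\inprod{\nabla\bar m_\alpha(x)}{v}^2\le8\,|S'(x)v|^2\int m_\alpha^2\,d\gamma_{S(x)}.
\]
Together with \eqref{E:HS} this yields
\begin{align*}
\E\|m(U)\|_2^2&=\sum_\alpha\Cov(S_\alpha(X),\bar m_\alpha(X))=\sum_\alpha\E\inprod{\Xi_\alpha}{\nabla\bar m_\alpha}\\
&\le\big(\E\|m(U)\|_2^2\big)^{1/2}\big(8\,\E\|S'\Xi^T\|_2^2\big)^{1/2}.
\end{align*}
Since $\|S'\Xi^T\|_2\le\|S'\|_4\|\Xi\|_4$, \eqref{E:Xi} gives $\E\|m(U)\|_2^2\le C\E\|S'\|_4^4$.
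\end{proof}

The next proposition takes the place of a triangle inequality for relative entropy.

\begin{prop}\label{P:triangle}
Let $Y\in\R^k$ and $\omega$ be random vectors, with $\omega$ independent of $Z$. Let $S=S(\omega)$ satisfy $\frac14\Id\preceq S\preceq2\,\Id$, and put $\varepsilon=\E D(Y|\omega\,\|\,\gamma_{S+\Id/4})$. Then
\[
D(Y\|Z)\le34\,\varepsilon+8\,\cW_2(S^{1/2}Z,\gamma_{3/4})^2.
\]
\end{prop}

\begin{proof}
Assume $\varepsilon<\infty$, and let $\psi_\omega$ be the density of $Y|\omega$ with respect to $\gamma_{S+\Id/4}$. Given $\omega$, let $(U,G)$ have density $\psi_\omega(u+g)$ with respect to $\gamma_S\otimes\gamma_{1/4}$. Then $U+G$ has the law of $Y$, and by the chain rule
\[
\varepsilon=\E D(U|\omega\,\|\,\gamma_S)+\E D(G|(U,\omega)\,\|\,\gamma_{1/4}).
\]
By (a), $\cW_2(U,S^{1/2}Z)^2\le4\varepsilon$. Thus there is $U'\sim\gamma_{3/4}$, conditionally independent of $(G,\omega)$ given $U$, with $\E|U-U'|^2\le8\varepsilon+2\cW_2(S^{1/2}Z,\gamma_{3/4})^2$.

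For any random vector $G_0$ and fixed $v$ we have
\[
D(G_0+v\|\gamma_{1/4})=D(G_0\|\gamma_{1/4})+2|v|^2+4\inprod{v}{\E G_0}\le2D(G_0\|\gamma_{1/4})+4|v|^2,
\]
because $2|\E G_0|^2\le D(G_0\|\gamma_{1/4})$ by (a). Data processing and convexity of relative entropy now give
\[
D(Y\|Z)\le D\big((U',G+U-U')\,\|\,\gamma_{3/4}\otimes\gamma_{1/4}\big)\le2\varepsilon+4\E|U-U'|^2.\qedhere
\]
\end{proof}

\medskip

We now prepare for sums with random signs. We will have to estimate a Fourier-type integral whose factors are nearly Gaussian near the origin but almost constant far from it. The following decomposition separates the two regimes. Its proof starts with the change of variables from Barthe's proof \cite{Barthe} of the Brascamp--Lieb inequality, an inequality which Ball \cite{Ball} applied to Fourier integrals of a similar kind. Decomposing a measure by means of a noisy observation is an idea from \cite{Eldan,EM}.

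\begin{prop}\label{P:decomp}
Let $(u_\ell)$ be a frame in $\R^k$, let $r,\sigma_\ell\in(0,1]$, and put
\[
\phi_\ell(y)=\min\{y^2,r^2\}+\sigma_\ell^2(y^2-r^2)_+,\qquad L_\ell=\log\sigma_\ell^{-2}.
\]
Let $\xi\in\R^k$ have finite entropy and second moment, and put
\[
\cB=\sum_\ell\E\phi_\ell(\xi_\ell)-h(\xi)+\frac k2\log\pi,\qquad
\cR=\sum_\ell p_\ell^4+\sum_\ell\Big(p_\ell L_\ell-\frac{r^2}8\Big)_+.
\]
Then, on an enlarged probability space, $\xi=\xi^\circ+G+e$, where $G\sim\gamma_{1/2}$ is independent of $\xi^\circ$ and
\[
\cM:=\E|e|^2+\sum_\ell\E\min\{(\xi^\circ_\ell)^2,r^2\}\le C_1\cB+C_r\cR.
\]
The constant $C_1$ is universal; in particular it does not depend on $r$.
\end{prop}

\begin{proof}
Let $T_\ell(y)=\sgn(y)\sqrt{\phi_\ell(y)}$. Then $T_\ell(y)=y$ for $|y|\le r$. Also $\sigma_\ell|y|\le|T_\ell(y)|\le|y|$ and $\sigma_\ell^2\le T_\ell'\le1$. Define
\[
t_\ell=T_\ell(\xi_\ell),\qquad A_\ell=\{|\xi_\ell|>r\}=\{|t_\ell|>r\},\qquad\tilde\xi=\sum_\ell t_\ell u_\ell,
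\]
\[
\cD=D(\tilde\xi\|\gamma_{1/2})+\sum_\ell\E(t_\ell-\tilde\xi_\ell)^2,\qquad
\cN=\sum_\ell\E t_\ell^21_{A_\ell}\ge r^2\sum_\ell\Prob[A_\ell].
\]
The map $\xi\mapsto\tilde\xi$ is Lipschitz and is the gradient of a strongly convex function, so it is a bi-Lipschitz bijection and $\cD<\infty$. By \eqref{E:jensen} with $\psi=-\log$, the logarithm of its Jacobian determinant is at least $-\sum p_\ell L_\ell1_{A_\ell}$. Using \eqref{E:pyth} with $y=0$, we obtain
\begin{equation}\label{E:D1}
\cD-\cB\le\sum_\ell p_\ell L_\ell\Prob[A_\ell]\le\cN/8+\cR.
\end{equation}
By (a) and \eqref{E:pyth} there is $G'\sim\gamma_{1/2}$ with $\sum\E(t_\ell-G'_\ell)^2\le\cD$. If $|t|>r$, then $t^2\le4(t-g)^2+4(2/r)^6g^8$ for all real $g$, as one sees by comparing $|g|$ with $|t|/2$. So $\cN\le4\cD+C_r\sum p_\ell^4$, and with \eqref{E:D1} we have
\begin{equation}\label{E:D2}
\cN\le4\cD+C_r\cR,\qquad\cD\le2\cB+C_r\cR.
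\end{equation}

Next let $\eta=\xi-\tilde\xi$, and let $O=\eta+G''$ with $G''\sim\gamma_{1/2}$ independent of $\xi$. By (c),
\[
\cI:=I(\xi;O)=I(\eta;O)\le\sum_\ell p_\ell\Big(h(O_\ell/\sqrt{p_\ell})-\tfrac12\log(\pi e)\Big).
\]
Bound the $\ell$th entropy by the cross entropy with respect to the density
\[
\pi^{-1/2}\big((1-\alpha)e^{-y^2}+\alpha\sigma_\ell e^{-\sigma_\ell^2y^2}\big),\qquad\alpha=p_\ell^3/2,
\]
keeping only the first summand off $A_\ell$ and only the second on $A_\ell$. The $\ell$th term of the sum is then at most
\[
\E\eta_\ell^21_{A_\ell^c}+\sigma_\ell^2\E\eta_\ell^21_{A_\ell}+p_\ell^4+p_\ell\Prob[A_\ell]\big(\log(2/p_\ell^3)+L_\ell/2\big).
\]
Write $\eta_\ell=(t_\ell-\tilde\xi_\ell)+(\xi_\ell-t_\ell)$. The second difference vanishes off $A_\ell$, and $\sigma_\ell|\xi_\ell-t_\ell|\le|t_\ell|$. Hence the first two terms, summed over $\ell$, are at most $2\cD+2\cN$. For the last term use \eqref{E:D1} and the inequality $p\log(2/p^3)\le r^2+C_rp^4$ for $0<p\le1$. Altogether, by \eqref{E:D2},
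\begin{equation}\label{E:I}
\cI\le2\cD+4\cN+C_r\cR\le18\cD+C_r\cR.
\end{equation}

Set $\xi^\circ=\E[\eta|O]$, so that $\E|\eta-\xi^\circ|^2\le\cI$ by (d). We have
\[
\E D(\tilde\xi|O\,\|\,\gamma_{1/2})=D(\tilde\xi\|\gamma_{1/2})+I(\tilde\xi;O)\le\cD+\cI.
\]
Applying (a) conditionally on $O$ gives $G\sim\gamma_{1/2}$, independent of $O$, with $\E|\tilde\xi-G|^2\le\cD+\cI$. Then $e=(\tilde\xi-G)+(\eta-\xi^\circ)$ satisfies $\E|e|^2\le2\cD+4\cI$. Finally,
\[
\min\{(\xi_\ell^\circ)^2,r^2\}\le2(\eta_\ell-\xi_\ell^\circ)^2+2(t_\ell-\tilde\xi_\ell)^2+r^21_{A_\ell}.
\]
Thus $\cM\le4\cD+6\cI+\cN$, and \eqref{E:D2} and \eqref{E:I} complete the proof.
\end{proof}

The factor contributed by one random sign will be
\[
\kappa(w)=\big|e^{-w^2/2}\cosh w\big|^2e^{-|w|^2}=(\cosh^2x-\sin^2y)e^{-2x^2},\qquad w=x+iy.
\]
This function returns to the value $1$ at every point of $i\pi\mathbb Z$. We replace it by a function without these peaks which dominates it on average.

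\begin{prop}\label{P:kernel}
There are a bounded continuous function $\kappa^*:\CC\to(0,\infty)$ and a universal constant $c_0>0$ with the following properties.
\begin{enumerate}
\item For each $w\in\CC$, the function $t\kappa^*(tw)$ is nondecreasing in $t\ge0$.
\item For each $w\in\CC$ and $T>0$, $\int_0^Tt\kappa(tw)\,dt\le\int_0^Tt\kappa^*(tw)\,dt$.
\item For each frame in $\R^k$, and all $\rho_\ell\ge0$ and $\sigma_\ell>0$ with $\rho_\ell^2+\sigma_\ell^2=1$,
\[
\log\int_{\CC^k}\prod_\ell\kappa^*(\rho_\ell z_\ell)e^{-\sigma_\ell^2|z_\ell|^2}\frac{dz}{\pi^k}
\le C\delta^2+C\sum_\ell\big(p_\ell\log\sigma_\ell^{-2}-c_0\big)_+.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In the unit disc the function
\[
\log\kappa(w)+|w|^2=2\re(\log\cosh w-w^2/2)=-\tfrac16\re w^4+O(|w|^6)
\]
is harmonic. Fix a smooth radial cutoff $\chi$ which equals $1$ for $|w|\le2$ and $0$ for $|w|\ge3$. For $0<r<1/4$, let $f(w)$ be the product of the above function with $\chi(w/r)$, extended by zero. Then $f$ is even and has mean zero on each circle about $0$. Identifying $\R^2$ with $\CC$, we have
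\begin{equation}\label{E:f}
|f|\le Cr^4,\quad|\nabla f|\le Cr^3,\quad|\nabla^2f|\le Cr^2,\quad
\big|\nabla f(w)+\tfrac23\bar w^3\big|\le C_r|w|^5.
\end{equation}
We show that, for a small enough universal $r$, we may take $c_0=r^2/8$ and
\[
\kappa^*(w)=\exp\big(f(w)-\min\{x^2,r^2\}-\min\{y^2,r^2\}\big).
\]

(1) Almost everywhere, $|\inprod{w}{\nabla\log\kappa^*(w)}|\le4r^2+Cr^4\le1$.

(2) The case $w=0$ is trivial, so by scaling we may take $|w|=1$. For small $r$ we have $\kappa^*\ge e^{-3r^2}$ everywhere. In the disc of radius $2r$, $\kappa\le\kappa^*$ by definition. In the rest of the unit disc $\kappa\le e^{-3r^2}$ for small $r$, because $\kappa(z)\le e^{-3|z|^2/4}$ near $0$ and $\kappa(z)<1$ for $0<|z|\le1$. This settles the case $T\le1$. From $\cosh^2x\le e^{x^2}$ we get $1-\kappa(x+iy)\ge c(\sin^2x+\sin^2y)$. One coordinate of $w$ has absolute value at least $1/\sqrt2$, so for $T\ge1$,
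\[
\frac2{T^2}\int_0^Tt\kappa(tw)\,dt\le1-c.
\]
This is at most $e^{-3r^2}$ for small $r$.

(3) Regard $\CC^k$ as $\R^{2k}$, with the frame consisting of all $u_\ell$ and $iu_\ell$. Let $f_\ell(w)=f(\rho_\ell w)$ and $F(z)=\sum f_\ell(z_\ell)$. In the notation of Proposition \ref{P:decomp}, $\min\{\rho_\ell^2y^2,r^2\}+\sigma_\ell^2y^2\ge\phi_\ell(y)$. So the integral is at most
\[
\int_{\CC^k}\exp\Big(F(z)-\sum_\ell\big(\phi_\ell(\re z_\ell)+\phi_\ell(\operatorname{Im}z_\ell)\big)\Big)\frac{dz}{\pi^k}.
\]
Let $\xi$ have density proportional to this integrand, and apply Proposition \ref{P:decomp} in $\R^{2k}$. The logarithm of the last integral equals $\E F(\xi)-\cB$. We have $\xi=\xi^\circ+G+e$, and the complex coefficients satisfy $\sum\E\min\{|\xi_\ell^\circ|^2,r^2\}\le\cM$.

The function $w\mapsto\E f_\ell(w+G_\ell)$ is even and vanishes at $0$. By \eqref{E:f} it is therefore bounded by $Cr^2\min\{|w|^2,r^2\}$. Since $G$ is independent of $\xi^\circ$,
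\[
\E F(\xi^\circ+G)\le Cr^2\cM.
\]
Next, $\nabla F(z)=\sum\nabla f_\ell(z_\ell)u_\ell$, so \eqref{E:f} gives $\|\nabla^2F\|_\infty\le Cr^2$ and
\[
\E|\nabla F(\xi^\circ+G)-\nabla F(G)|^2\le Cr^4\cM.
\]
Wick's formula gives $\E G_\ell^3\bar G_m^3=6P_{\ell m}^3$. Hence, by the last part of \eqref{E:f},
\[
\E|\nabla F(G)|^2\le\E\Big|\sum_\ell\rho_\ell^4\bar G_\ell^3u_\ell\Big|^2+C_r\sum_\ell p_\ell^5\le C_r\delta^2.
\]
Taylor's theorem and these estimates imply
\begin{align*}
\E F(\xi)&\le\E F(\xi^\circ+G)+r^{-2}\E|\nabla F(\xi^\circ+G)|^2+Cr^2\E|e|^2\\
&\le C_2r^2\cM+C_r\delta^2,
\end{align*}
with $C_2$ independent of $r$. If $C_2r^2\le1/C_1$, we conclude that $\E F(\xi)-\cB\le C_r(\cR+\delta^2)$, which is the claim.
\end{proof}

\begin{cor}\label{C:signs}
In the setting of Proposition \ref{P:smooth}, let
\[
a_\ell=|X_\ell|,\qquad b_\ell=(a_\ell^2+s_\ell^2)^{1/2},\qquad\Sigma=\sum_\ell b_\ell^2u_\ell u_\ell^T,\qquad L_\ell=\log(b_\ell^2/s_\ell^2).
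\]
Let $\hat P_{\ell m}$, $\hat p_\ell$ and $\hat\delta$ be the quantities associated with the random frame $\hat u_\ell=b_\ell\Sigma^{-1/2}u_\ell$. Then
\[
\E D(Y|a\,\|\,\gamma_\Sigma)\le C\,\E\hat\delta^2+C\sum_\ell\E(\hat p_\ell L_\ell-c_0)_+.
\]
\end{cor}

\begin{proof}
Put $\rho_\ell=a_\ell/b_\ell$ and $\sigma_\ell=s_\ell/b_\ell$. Given $a$, the vector $\Sigma^{-1/2}Y$ has the law of $\sum(\rho_\ell\varepsilon_\ell+\sigma_\ell g_\ell)\hat u_\ell$, with independent uniform signs $\varepsilon_\ell$ and standard Gaussians $g_\ell$. This is a finite mixture of nondegenerate Gaussians with covariance at most $\Id$, so its density $\psi$ with respect to $\gamma_1$ lies in $L_2(\gamma_1)$. The Segal--Bargmann isometry \cite{Barg} states that $\int\psi^2d\gamma_1=\pi^{-k}\int_{\CC^k}|\Phi(z)|^2e^{-|z|^2}dz$, where
\[
\Phi(z)=\int e^{z^Ty-z^Tz/2}\psi(y)\,d\gamma_1(y)=\prod_\ell e^{-(\rho_\ell\hat u_\ell^Tz)^2/2}\cosh(\rho_\ell\hat u_\ell^Tz).
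\]
By Jensen's inequality and the substitution $z\mapsto\Sigma^{1/2}z$,
\[
D(Y|a\,\|\,\gamma_\Sigma)\le\log\big(J(a)\det\Sigma\big),\qquad
J(a)=\int_{\CC^k}\prod_\ell\kappa(a_\ell z_\ell)e^{-s_\ell^2|z_\ell|^2}\frac{dz}{\pi^k},
\]
where $z_\ell=u_\ell^Tz$. Define $J^*$ in the same way with $\kappa^*$ in place of $\kappa$. Undoing the substitution, Proposition \ref{P:kernel}(3) for the frame $(\hat u_\ell)$ gives
\[
\log\big(J^*(a)\det\Sigma\big)\le C\hat\delta^2+C\sum_\ell(\hat p_\ell L_\ell-c_0)_+.
\]
As $\log t\le t-1$, it remains to show that $\E[J(a)/J^*(a)]\le1$.

The density $\nu$ of $a$ on $(0,\infty)^n$ is nonincreasing in each coordinate. By Proposition \ref{P:kernel}(1), $a_\ell J^*(a)$ is nondecreasing in $a_\ell$. Thus, as a function of $a_\ell$ alone, $\nu(a)/J^*(a)$ is $a_\ell$ times a nonnegative nonincreasing function, and hence is a positive mixture of the functions $a_\ell1_{\{a_\ell<T\}}$. Applying Proposition \ref{P:kernel}(2) to one coordinate after another, we get, for each fixed $z$,
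\[
\int\frac{\nu(a)}{J^*(a)}\prod_\ell\kappa(a_\ell z_\ell)\,da\le\int\frac{\nu(a)}{J^*(a)}\prod_\ell\kappa^*(a_\ell z_\ell)\,da.
\]
Multiply by $\pi^{-k}\prod e^{-s_\ell^2|z_\ell|^2}$ and integrate in $z$. The left side becomes $\E[J/J^*]$ and the right side becomes $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{S:proofs}

Let $u_\ell\in\R^k$ be the columns of the matrix with rows $\theta_1,\dots,\theta_k$. Then $W=\sum X_\ell u_\ell$ and $P_{\ell m}=\inprod{u_\ell}{u_m}$. In proving Theorems \ref{T:main} and \ref{T:cube} we may delete the coordinates with $u_\ell=0$, so that $(u_\ell)$ is a frame with $\delta=\delta(E)$.

To control the random covariance we use a case of the matrix moment inequality of Huang and Tropp \cite{HT}, for which we include a short proof.

\begin{prop}\label{P:moments}
Let $X$ be as in Theorem \ref{T:main}. For $J\subseteq\{1,\dots,n\}$ let $\Delta_J=\sum_{\ell\in J}(X_\ell^2-1)u_\ell u_\ell^T$. Then for $q\in\{3,5\}$,
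\[
\E\tr\Delta_J^{2q}\le C\sum_{\ell\in J}p_\ell^{q+1}.
\]
\end{prop}

\begin{proof}
Let $X'$ be an independent copy of $X$, and let $M=\Delta_J(X)-\Delta_J(X')$. Then $\E\tr\Delta_J^{2q}\le\E\tr M^{2q}$ by convexity, and $\E M^q=0$ since $q$ is odd. The inequality
\[
\Big(\frac{x^q-y^q}{x-y}\Big)^2\le\frac{q^2}2\big(x^{2q-2}+y^{2q-2}\big),
\]
used in an eigenbasis of $M$, shows that $\|\partial(M^q)\|_2^2\le q^2\tr(M^{2q-2}(\partial M)^2)$ for each partial derivative $\partial$. The Poincar\'e inequality tensorizes, and applying it to each entry of $M^q$ gives
\[
\E\tr M^{2q}\le C_Pq^2\,\E\tr(M^{2q-2}\Gamma),\qquad\Gamma=4\sum_{\ell\in J}\big(X_\ell^2+(X'_\ell)^2\big)p_\ell u_\ell u_\ell^T.
\]
By H\"older's inequality, $\E\tr M^{2q}\le(C_Pq^2)^q\,\E\tr\Gamma^q$. Now use \eqref{E:jensen} and (e).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Pinsker's inequality and (a), only the entropy bound needs proof. We may assume that $X$ is regular. Indeed, convolve its law with $\gamma_\varepsilon$, multiply the density by $e^{-\varepsilon|x|^2}$, normalize, and rescale the coordinates to have variance $1$. This gives regular vectors which satisfy the hypotheses and converge in law to $X$, and relative entropy is lower semicontinuous.

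We use the notation of Corollary \ref{C:signs}, with $s_\ell=p_\ell^4$. Since $\E|Y|^2\ge k$, Proposition \ref{P:smooth} gives
\begin{equation}\label{E:WY}
D(W\|Z)=h(Z)-h(W)\le D(Y\|Z)+3\delta^2.
\end{equation}

\emph{The spectrum of $\Sigma$.}
Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of $\Sigma$. Write $\Sigma-\Id=\Delta+\Sigma_0$, where $\Delta=\Delta_{\{1,\dots,n\}}$ and $\Sigma_0=\sum s_\ell^2u_\ell u_\ell^T$. By \eqref{E:jensen}, $\tr\Sigma_0^j\le\sum p_\ell^9\le\delta^2$ for $j\ge1$. Proposition \ref{P:moments} and the inequality $x^8\le x^6+x^{10}$ therefore imply
\begin{equation}\label{E:spec1}
\E\tr(\Sigma-\Id)^6+\E\tr(\Sigma-\Id)^8\le C\delta^2.
\end{equation}
For $0<t<1$ let $J_t=\{\ell:s_\ell^2<t\}$. We have $b_\ell^2\ge tX_\ell^2$ for $\ell\in J_t$, and $b_\ell^2\ge t$ otherwise, so $\Sigma\succeq t(\Id+\Delta_{J_t})$. Hence at most $2^{10}\tr\Delta_{J_t}^{10}$ of the $\lambda_i$ are smaller than $t/2$. Integrating against $dt/t$ and using Proposition \ref{P:moments},
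\begin{equation}\label{E:spec2}
\E\sum_i\log_+\frac1{2\lambda_i}\le C\sum_\ell p_\ell^6\log s_\ell^{-2}\le C\delta^2.
\end{equation}

\emph{The first term in Corollary \ref{C:signs}.}
From the identity $\Id=\Sigma(2\,\Id-\Sigma)+(\Sigma-\Id)^2$ we get
\[
\hat P_{\ell m}=b_\ell b_m\big(P_{\ell m}-u_\ell^T\Delta u_m-u_\ell^T\Sigma_0u_m\big)+\hat u_\ell^T(\Sigma-\Id)^2\hat u_m.
\]
A symmetric matrix $A$ satisfies $\sum A_{\ell m}^4\le\sum_\ell((A^2)_{\ell\ell})^2\le\tr A^4$. It follows that $\sum_{\ell,m}(v_\ell^TBv_m)^4\le\tr B^4$ for every frame $(v_\ell)$ and symmetric $B$. By (e), $\E b_\ell^8b_m^8\le C$. Together with \eqref{E:spec1}, this shows that the terms other than $u_\ell^T\Delta u_m$ contribute at most $C\delta^2$ to $\E\hat\delta^2$.

For the remaining term let $Q$ be the matrix with entries $P_{\ell m}^2$. Then $\tr Q^2=\delta^2$, and $\|Q\|_\infty\le1$ because the row sums of $Q$ are the $p_\ell$. By Proposition \ref{P:poincare}, the centered polynomial $u_\ell^T\Delta u_m=\sum_j(X_j^2-1)P_{\ell j}P_{jm}$ has variance at most $4C_P(Q^2)_{\ell m}$. So by (e) and the Cauchy--Schwarz inequality,
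\[
\sum_{\ell,m}\E(b_\ell b_m\,u_\ell^T\Delta u_m)^4\le C\tr Q^4\le C\delta^2.
\]
Thus $\E\hat\delta^2\le C\delta^2$.

\emph{The second term in Corollary \ref{C:signs}.}
Let $\hat p_{\ell i}$ be the square of the $i$th coordinate of $\hat u_\ell$ in an orthonormal eigenbasis of $\Sigma$. Then
\[
\sum_i\hat p_{\ell i}=\hat p_\ell,\qquad\sum_\ell\hat p_{\ell i}=1,\qquad\sum_i\lambda_i\hat p_{\ell i}=b_\ell^2p_\ell.
\]
For $L\ge0$ and $\lambda>0$ we have $L\le32\log_+\frac1{2\lambda}+64\lambda e^{L/16}$; the first term suffices when $2\lambda\le e^{-L/32}$, and the second suffices otherwise. Since $e^{L_\ell/16}=b_\ell^{1/8}p_\ell^{-1/2}$,
\[
\hat p_\ell L_\ell\le32\sum_i\hat p_{\ell i}\log_+\frac1{2\lambda_i}+64\,b_\ell^{17/8}p_\ell^{1/2}.
\]
Using $(x-c_0)_+\le c_0^{-7}x^8$, \eqref{E:spec2} and (e), we get
\[
\sum_\ell\E(\hat p_\ell L_\ell-c_0)_+\le32\,\E\sum_i\log_+\frac1{2\lambda_i}+C\sum_\ell p_\ell^4\,\E b_\ell^{17}\le C\delta^2.
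\]
Corollary \ref{C:signs} now yields $\E D(Y|a\,\|\,\gamma_\Sigma)\le C\delta^2$.

\emph{The Gaussian mixture.}
Let $\tilde\Sigma$ be obtained from $\Sigma$ by moving each eigenvalue $\lambda_i$ to the nearest point $\tilde\lambda_i$ of $[\frac12,2]$. Since $Y|a$ is centered with covariance $\Sigma$,
\[
D(Y|a\,\|\,\gamma_{\tilde\Sigma})=D(Y|a\,\|\,\gamma_\Sigma)+\frac12\sum_i\Big(\frac{\lambda_i}{\tilde\lambda_i}-1-\log\frac{\lambda_i}{\tilde\lambda_i}\Big).
\]
The $i$th summand is at most $(\lambda_i-1)^6+\log_+\frac1{2\lambda_i}$. By \eqref{E:spec1} and \eqref{E:spec2},
\begin{equation}\label{E:cond}
\E D(Y|a\,\|\,\gamma_{\tilde\Sigma})\le C\delta^2.
\end{equation}

Let $S=\tilde\Sigma-\frac14\Id$, a function of $X$ which depends only on $a$. We have $\|\tilde\Sigma-\Sigma\|_2^2\le16\tr(\Sigma-\Id)^6$ and $\E\Sigma=\Id+\Sigma_0$, so $\|\E S-\frac34\Id\|_2\le C\delta$. The map $\Sigma\mapsto\tilde\Sigma$ is the nearest point projection onto a convex set for $\|\cdot\|_2$, and so is $1$-Lipschitz. Hence, for almost every $x$ and all $v\in\R^n$,
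\[
|S'(x)v|^2\le\Big\|2\sum_\ell x_\ell v_\ell u_\ell u_\ell^T\Big\|_2^2=4\sum_{\ell,m}x_\ell x_mP_{\ell m}^2v_\ell v_m.
\]
Since $0\preceq A\preceq B$ implies $\tr A^2\le\tr B^2$,
\[
\E\|S'(X)\|_4^4\le16\sum_{\ell,m}P_{\ell m}^4\,\E X_\ell^2X_m^2\le C\delta^2.
\]
Proposition \ref{P:mixture} gives $\cW_2(S^{1/2}Z,\gamma_{3/4})\le C\delta$. By Proposition \ref{P:triangle} and \eqref{E:cond}, $D(Y\|Z)\le C\delta^2$, and \eqref{E:WY} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cube}]
The entropy bound follows from the bound on $d_1$ and (a). For the other bounds, define the polynomial
\[
g(y)=\frac1\delta\sum_\ell\big(y_\ell^4-6p_\ell y_\ell^2+3p_\ell^2\big),\qquad y\in\R^k.
\]
The $X_m$ are independent with fourth cumulant $-\frac65$, and $\inprod{W}{u_\ell}=\sum_mP_{\ell m}X_m$. Therefore
\[
\E g(W)=-\tfrac65\delta,\qquad\E g(Z)=0.
\]
The tensor $\nabla^4g=24\delta^{-1}\sum u_\ell^{\otimes4}$ has norm $24$. For $j=1,2,3$ we have $\E\nabla^jg(W)=\E\nabla^jg(Z)=0$, since the summands are Hermite polynomials and the moments of $W$ and $Z$ agree up to order three. Both $W$ and $Z$ satisfy the Poincar\'e inequality with a universal constant. Applying it four times shows that, for both laws,
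\begin{equation}\label{E:g}
\Var g\le C,\qquad\E|\nabla^jg|^2\le C\quad(1\le j\le4).
\end{equation}

By Chebyshev's inequality, the events $g(W)\le-\delta$ and $g(Z)\ge-\delta/2$ each have probability at least $1-C/\delta^2$. This proves that $d_{TV}(W,Z)\ge2-C/\delta^2$.

Suppose that $\delta\ge\delta_0$, a large universal constant, so that $d_{TV}(W,Z)\ge1$. Under any coupling, with probability at least $1/2$ both of these events occur and $|\nabla g(Z)|\le C$. Since $\nabla^2g\succeq-(12/\delta)\Id$, we then have
\[
\delta/2\le g(Z)-g(W)\le C|W-Z|+6|W-Z|^2/\delta,
\]
which forces $|W-Z|\ge c\delta$. Hence $d_1(W,Z)\ge c\delta$.

Now suppose that $\delta\le\delta_0$, and let $\Lambda=(1+\sum_{j=0}^4|\nabla^jg|^2)^{1/2}$. Then $|\nabla\Lambda|\le\Lambda$, and by \eqref{E:g} and (e), $\E\Lambda^4\le C$ for both laws. For $M\ge1$, the function
\[
g_M=g\cdot\min\{1,(2-\Lambda/M)_+\}
\]
is bounded by $2M$ and is $6M$-Lipschitz. Let $f_W$ and $f_Z$ be the two densities. By Theorem \ref{T:main}, $\int(\sqrt{f_W}-\sqrt{f_Z})^2\le D(W\|Z)\le C\delta^2$. So the Cauchy--Schwarz inequality gives
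\[
\Big|\int(g-g_M)(f_W-f_Z)\Big|\le C\delta\Big(\int_{\{\Lambda>M\}}\Lambda^2(f_W+f_Z)\Big)^{1/2}\le\frac{C\delta}M.
\]
For a large universal $M$ it follows that $\E g_M(Z)-\E g_M(W)\ge\delta$. Thus $d_{TV}(W,Z)\ge\delta/(2M)$ and $d_1(W,Z)\ge\delta/(6M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:explicit}]
For any $E$ of dimension $k$ we have $k=\sum P_{\ell m}^2\le n\,\delta(E)$ and $\delta(E)^2\ge\sum p_\ell^4\ge k^4/n^3$.

Let $A\subseteq\F_q^2$ be the set of $k$ points defining $E_k$. On the first $q^2$ coordinates the projection has entries $q^{-2}\sum_{a\in A}(-1)^{a\cdot(x+y)}$, and its other entries vanish. By orthogonality of characters,
\[
\delta(E_k)^2=q^{-4}\,\mathcal E,\qquad\mathcal E=\#\{(a_1,\dots,a_4)\in A^4:a_1+a_2+a_3+a_4=0\}.
\]
Write $a_i=(t_i,t_i^3+b_i)$. In characteristic $2$, the equation $\sum a_i=0$ is equivalent to
\[
t_4=t_1+t_2+t_3,\qquad(t_1+t_2)(t_1+t_3)(t_2+t_3)=b_1+b_2+b_3+b_4.
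\]
If $k\le q$, all the $b_i$ are equal. Then two of $t_1,t_2,t_3$ coincide, and $\mathcal E\le3k^2$. If $k>q$, there are at most $(2k/q)^4$ choices of the $b_i$ and $q$ choices of $t_1$. In the variables $v=t_1+t_2$ and $w=t_1+t_3$, the second equation prescribes the value of $vw(v+w)$. It has at most two solutions $w$ for each $v\ne0$, and so at most $3q$ solutions in all. Hence $\mathcal E\le48k^4/q^2$. Since $q^2>n/4$, the theorem follows.
\end{proof}

\medskip

The constant in Theorem \ref{T:main} depends polynomially on the constant $C_P$ of Proposition \ref{P:poincare}. Using instead Klartag's earlier bound $C\log^2n$ for the Poincar\'e constant \cite{K3}, the same proof gives the theorem up to a power of $\log n$.

The paper \cite{Meckes} also treats the regular simplex, and we have not improved those results. Corollary \ref{C:signs} relies on the independence of the signs of the coordinates, which has no direct counterpart for the reflections of a simplex. Third moments do not vanish in that case, so a sharp bound would also have to contain a cubic term.

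\end{document}
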